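# Light-Cone Sum Rules for the Form Factors of the $N\gamma\Delta$ Transition at $Q^2=0$ to Order $\alpha_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ correction to the leading-twist light-cone sum rules for the real-photon $N\gamma\Delta$ transition, in closed form and for an arbitrary photon distribution amplitude. We also derive the twist-4 terms of two invariant functions that are free of spin-1/2 states. Their ratio determines $R_{EM}$ without the baryon residues or the quark condensate. Standard continuum subtraction gives $R_{EM}=-(2.5\pm0.9)\%$ and a differently weighted sum rule gives about $-1.1\%$, compared with the previous light-cone result $-(6.4\pm0.8)\%$.

*Keywords:* light-cone sum rules, distribution amplitudes, form factors, radiative corrections

## 1. Introduction

This paper takes the light-cone sum rules (LCSRs) for the $N\gamma\Delta$ form factors at $Q^2=0$ beyond tree level. The quantities of interest are $G_M(0)$ and $R_{EM}=-G_E(0)/G_M(0)$. The ratio vanishes for spherical quark wave functions and therefore measures baryon deformation [1]. A recent measurement gives $-(2.38\pm0.16\pm0.10)\%$ [2]. Lattice and effective-theory approaches are reviewed in [3].

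Our starting point is the work of Rohrwild [4], who used photon distribution amplitudes (DAs) [5,6] through twist 4. He found $G_M(0)=2.70\pm0.27$ and $R_{EM}=-(6.4\pm0.8)\%$, the latter far from the data. A related calculation [7] regards its $G_E$ as an order-of-magnitude estimate. External-field sum rules [8,9] have to approximate a double pole with unequal masses, and sum rules with nucleon DAs [10] apply only at $Q^2\gtrsim1\ \mathrm{GeV}^2$. All of these have tree-level coefficient functions. Radiative corrections to photon-DA sum rules are known for mesons, see e.g. [11], but to our knowledge not for this transition.

We first develop the one-loop calculation and the twist-4 terms for the nucleon magnetic moment, where they can be tested against known results. We then apply them to the transition. The main results are the corrected coefficient functions (18) and the sum rule (23).

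## 2. Light-cone sum rules for form factors

We use massless quarks and the correlation function
$$\Pi=i\int d^4x\,e^{ipx}\langle0|T\,\eta'(x)\bar\eta(0)|0\rangle_F \tag{1}$$
in the plane wave $F_{\mu\nu}=i(e_\nu q_\mu-e_\mu q_\nu)e^{iqx}$. A hat denotes contraction with $\gamma_\mu$, $\bar u=1-u$, and $X=\hat e\hat q=\frac12\sigma^{\mu\nu}F_{\mu\nu}(0)$.

The Ioffe current is $\eta=\gamma_5\gamma^\nu O_\nu$, with $O_\nu=\varepsilon^{abc}(u^a\mathcal C\gamma_\nu u^b)d^c$. In the chiral-odd part of (1), one quark line is soft and flips chirality. For the proton this is the $d$ quark, because $O_\nu$ always contains $u_Lu_R$.

We work in Euclidean position space, where the photon wave is $e^z$ with $z=n\cdot x$ and $n=-iq$. Then $\hat nX=X\hat n=0$. At tree level,
$$\langle O_\nu(x)\bar O_\lambda(0)\rangle\propto\frac{2x_\nu x_\lambda-x^2\delta_{\nu\lambda}}{(x^2)^4}\Big[1+e_d\chi X\int_0^1du\,\varphi(u)e^{uz}\Big]. \tag{2}$$
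The first term is the quark condensate, $\chi$ is its magnetic susceptibility, and $\varphi$ is normalized to one.

### One-loop correction

We use Feynman gauge, $D=4-2\epsilon$ and the $\overline{\rm MS}$ scheme, and set
$$a_s=\frac{\alpha_sC_F}{4\pi},\qquad L=\ln\frac{\mu^2x^2e^{2\gamma_E}}4,\qquad N=\frac1\epsilon+L+1 .$$
An exchange between different quark lines has colour factor $C_F/2$. As in [12], the baryon correlator can be assembled from two-line blocks. There are three.

*(a) Hard lines only.* Each self-energy gives $-a_s(1/\epsilon+L)$. The vector-current correlator has total correction $3a_s$, so its exchange diagram is $a_s(3+2/\epsilon+2L)$. Halving this for colour and adding both self-energies gives the factor
$$a_s\left(\tfrac32-1/\epsilon-L\right).\tag{3}$$

*(b) Exchange between the two soft legs.* For the soft matrix $X$, the identity $\gamma_\mu X\gamma_\mu=-2\epsilon X$ occurs twice against a single pole, so the diagram vanishes. For the condensate, the diagram is $g^2C_FD$ times the Fourier transform of $1/r^4$, which equals $a_s(2-4/\epsilon-4L)$.

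*(c) Exchange between a hard line and the soft quark entering $x$.* Write Dirac matrices as hard $\otimes$ soft. Let $k$ be the soft momentum, so that $\hat k$ annihilates the soft matrix, and put $\ell_y=\ell+yk$. Feynman parameters give
$$\begin{aligned}
\int\!\frac{d^Dr}{(2\pi)^D}\frac{(\hat\ell+\hat r)\gamma_\mu\otimes(\hat k-\hat r)\gamma_\mu}{r^2(\ell+r)^2(k-r)^2}
={}&-\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{(4\pi)^{D/2}\Gamma(2-2\epsilon)}\int_0^1dy\bigg[\frac{\gamma_\nu\gamma_\mu\otimes\gamma_\nu\gamma_\mu}{4\epsilon(\ell_y^2)^\epsilon}\\
&+\frac{2(1-\epsilon)\bar y}{\epsilon}\frac{\hat\ell_y\hat k\otimes1}{(\ell_y^2)^{1+\epsilon}}-\frac{\hat\ell_y\gamma_\mu\otimes\hat\ell_y\gamma_\mu}{2(\ell_y^2)^{1+\epsilon}}\bigg].
\end{aligned}\tag{4}$$

This is multiplied by $-g^2C_F/2$ and, on the right of the hard factor, by $-i\hat\ell/\ell^2$. We combine $\ell^2$ and $\ell_y^2$ with a parameter $y'$ and put $\alpha=yy'$. The Fourier transforms follow from
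$$\frac{\Gamma(j)}{(\ell^2)^j}\to\Phi_j=\frac{\Gamma(D/2-j)}{(4\pi)^{D/2}}\Big(\frac{x^2}4\Big)^{j-D/2},\qquad\frac{\Gamma(j)\,\ell_\mu}{(\ell^2)^j}\to\frac i2x_\mu\Phi_{j-1}.$$

With $\omega=ik$, define
$$\begin{gathered}
Y_0=\hat x\otimes1,\qquad Y_1=\gamma_\mu\gamma_\nu\hat x\otimes\gamma_\mu\gamma_\nu,\qquad Y_2=\gamma_\mu\otimes\hat x\gamma_\mu,\\
Y_3=\hat x\gamma_\mu\hat\omega\otimes\hat x\gamma_\mu,\qquad Y_4=x^2\hat\omega\otimes1,\qquad Y_5=x^2\gamma_\mu\gamma_\nu\hat\omega\otimes\gamma_\mu\gamma_\nu .
\end{gathered}$$
Summing over both hard lines replaces the tree structure $Y_0$ by $a_s\int_0^1d\alpha\,e^{-\alpha\omega x}(V_1+V_2+V_3)$. The three terms of (4) give
$$\begin{aligned}
V_1&=\tfrac14\big(N\delta(\alpha)+[\bar\alpha/\alpha]_+\big)Y_1+\tfrac18\bar\alpha Y_5,\\
V_2&=-2\big(N[\bar\alpha/\alpha]_++[\ln\alpha/\alpha]_+\big)Y_0-(\bar\alpha+\ln\alpha)Y_4,\\
V_3&=\tfrac12\big[\ln\alpha-(\bar\alpha+\alpha\ln\alpha)\,\omega x\big](2Y_0-Y_2)-\tfrac18\bar\alpha(Y_5-2Y_3).
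\end{aligned}\tag{5}$$

In $V_1$ the $y$ integral gives the weight $(\alpha^{\epsilon-1}-1)/(1-\epsilon)$. The weight in $V_2$ is $\alpha^\epsilon\int_\alpha^1dy\,\bar y\,y^{-1-\epsilon}$. Its derivative is minus the first weight, and we integrated by parts once. The term $V_3$ is finite and was reduced with
$$(x^2\delta_{\mu\sigma}-2x_\mu x_\sigma)(\hat\omega\gamma_\beta\gamma_\mu+\gamma_\mu\gamma_\beta\hat\omega)\otimes\gamma_\sigma\gamma_\beta=4(\omega x)Y_2 .$$

In the sum $Y_5$ cancels. Two more integrations by parts leave
$$V=\delta(\alpha)\Big(\frac N4Y_1-Y_0+\frac{Y_2}2\Big)+\Big[\frac{\bar\alpha}\alpha\Big]_+\Big(\frac{Y_1}4-2NY_0-\frac{Y_4}{\omega x}\Big)-2\Big[\frac{\ln\alpha}\alpha\Big]_+Y_0+\frac{\bar\alpha}4Y_3. \tag{6}$$
At the vertex $x$ one has $\omega=un$. At the origin the Dirac strings are reversed and $\omega=-\bar un$.

The plus distributions define operators on $\varphi$ through their action on plane waves,
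$$P_ie^{uz}=\int_0^1d\alpha\,\frac{\bar\alpha}\alpha\,(e^{u_iz}-e^{uz}),\qquad u_1=\bar\alpha u,\quad u_2=u+\alpha\bar u .$$
We write $P=P_1+P_2$, and $Q$ for the same sum with $\ln\alpha/\alpha$ in place of $\bar\alpha/\alpha$. For $\varphi=6u\bar u$ and $\xi=\ln(u/\bar u)$, direct integration gives
$$P_2\varphi=-P_1\varphi=\xi\varphi,\qquad Q\varphi=\left(\tfrac12\xi^2+1-\tfrac{\pi^2}6\right)\varphi.\tag{7}$$

The hard line is closed by $\frac14\mathrm{Tr}[\gamma_\nu\cdots\gamma_\lambda\hat x]$. With $m_\nu=2x_\nu x_\lambda-x^2\delta_{\nu\lambda}$,
$$\begin{gathered}
Y_0\to m_\nu,\qquad Y_1\to2\gamma_\nu\hat m+(D-2)m_\nu,\\
Y_2\to\hat x(\gamma_\nu x_\lambda+\gamma_\lambda x_\nu)-x^2\delta_{\nu\lambda},\qquad Y_4\to x^2(\omega_\nu x_\lambda+\omega_\lambda x_\nu-\omega x\,\delta_{\nu\lambda}).
\end{gathered}\tag{8}$$
For $Y_3$ one uses $\frac14\gamma_\lambda\mathrm{Tr}[\gamma_\lambda M]=\frac12(M+M^R)$, where $M^R$ is the reversed string.

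Between two Ioffe currents, $Y_1\to(3D-2)Y_0$ and $Y_{3,4}\to0$. Moreover $Y_2\to Y_0$ for the condensate and $Y_2\to-Y_0$ for $X$. For the condensate, the three blocks therefore add up to
$$a_s\left[(\tfrac32-L)+(2-4L)+2(\tfrac52L+\tfrac12)\right]=\frac32\frac{\alpha_s}\pi, \tag{9}$$
and the poles cancel. This is the known correction to the nucleon mass sum rule [13]. For the structure $\hat xX\hat x$, the DA is replaced by
$$g_N=\varphi+a_s\left[4L+\tfrac12+(\tfrac12-2L)P-2Q\right]\varphi. \tag{10}$$

### Borel transformation

The function $(x^2/4)^{-j}$ is a superposition of scalar propagators of mass squared $s$, with density proportional to $s^{j-2}/[\Gamma(j)\Gamma(j-1)]$. With the factor $e^{uz}$, their denominators are $s-\bar up^2-u(p+q)^2$. The double Borel transformation sets $u=u_0$ and produces $te^{-s/t}$, where
$$u_0=\frac{M_1^2}{M_1^2+M_2^2},\qquad t=\frac{M_1^2M_2^2}{M_1^2+M_2^2}.$$
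We write $te^{-s/t}=\int_s^\infty ds'e^{-s'/t}$ and cut the integral at $s'=s_0$. This reproduces the usual continuum subtraction.

The term $\hat xX\hat x/(x^2)^j$ then contributes to the structure $\hat pX\hat p$ with density
$$\sigma_j(s)=\frac{24\,(s/4)^{j-3}}{\Gamma(j)\Gamma(j-2)},\qquad\sigma_4=s,\quad\sigma_3=12. \tag{11}$$
Differentiation in $j$ at $j=4$ gives the rule $L\to\ln(\mu^2/s)+17/6$.

### Twist 4

Let $\mathcal G=\frac12\sigma^{\mu\nu}(e_qF_{\mu\nu}+gG_{\mu\nu})$. In the gauge $x\cdot A=0$, the hard propagator [14] and the Dirac equation of the soft quark are
$$\hat x\to\hat x+\frac{x^2}4\int_0^1dv\,[v\,\mathcal G(vx)\hat x+\bar v\,\hat x\,\mathcal G(vx)],\qquad\hat\partial\psi=-\frac12\int_0^1dv\,v\,[\hat x,\mathcal G(vx)]\psi. \tag{12}$$
As usual, four-particle operators are neglected.

We need only the photon helicity for which $X$ is nonzero on the chirality of the soft quark. Put $\Lambda_+=\hat n\hat x/2z$ and $\Lambda_-=\hat x\hat n/2z$. In the normalization of (2), the gluonic part of $\langle\psi(x)\bar\psi(0)\otimes\mathcal G(vx)\rangle$ is
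$$e_q\int\mathcal D\alpha\,e^{(\alpha_q+v\alpha_g)z}\big[(A\Lambda_-+\bar A\Lambda_+)\otimes X+E\,X\otimes(\Lambda_+-\Lambda_-)\big].$$
We use the conformal model of [6] with its estimate $\kappa^+=\zeta_1^+=\zeta_2^+=0$, for which the gluon field of opposite duality decouples. In our notation it reads
$$\begin{aligned}
A&=120\alpha_{\bar q}\alpha_g^2[\kappa+\zeta_1(1-2\alpha_g)+\zeta_2(4\alpha_{\bar q}-2\alpha_q-1)],\\
E&=720\zeta_2(\alpha_{\bar q}-\alpha_q)\alpha_q\alpha_{\bar q}\alpha_g ,
\end{aligned}$$
and $\bar A$ is $A$ with $\alpha_q\leftrightarrow\alpha_{\bar q}$.

The weight $v$ in (12) turns a DA $f$ into $w_f(u)=\int_0^ud\alpha_q\int_0^{\bar u}d\alpha_{\bar q}\,(u-\alpha_q)f/\alpha_g^2$. Explicitly,
$$\begin{aligned}
w_A&=30u^2\bar u^2\left[\kappa+\tfrac13(\zeta_1+5\zeta_2)(1-2u)\right],\qquad w_{\bar A}=20u^3\bar u\,[\kappa+\zeta_2(3u-2)],\\
w_E&=\zeta_2\Big\{60u^2\bar u^2(1-2u)-6u\bar u(2+13u\bar u)-12\big[u^3(10-15u+6u^2)\ln u+(u\leftrightarrow\bar u)\big]\Big\}.
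\end{aligned}\tag{13}$$

Let $h=w_A+w_E$. The Dirac equation fixes the $x^2X$ term of the soft line as $-\frac14[u+h(u)]$. Applied at the other end, it gives $-\frac14[\bar u+h(\bar u)]$. Equality of the first moments requires $\zeta_1+11\zeta_2=7/2$. This is the exact constraint of [6], which confirms the signs in $A$ and $E$.

Label the soft quark 3, the hard quark that forms a spin-0 pair with it in $\bar\eta$ by 2, and the other hard quark by 1. In a spin-0 pair, moving $\mathcal G$ from one quark to the other reverses its sign. A gluon on a hard line has colour factor $-1/2$. With $\sigma_3=12$, the three lines of the nucleon correlator contribute
$$-3e_1u+\tfrac32e_3h(u),\qquad-3e_2\bar u+\tfrac32e_3h(\bar u),\qquad-\tfrac32e_3[1+h(u)+h(\bar u)]. \tag{14}$$
The gluon terms cancel in the sum.

Define the residues by $\langle0|\eta|B\rangle=\lambda_Bu_B/(2\pi)^2$ and put $a=-(2\pi)^2\langle\bar qq\rangle$. With the nucleon threshold $s_N$ and $u_0=1/2$, we obtain
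$$\begin{aligned}
\lambda_N^2m_Ne^{-m_N^2/t}&=a\Big(1+\frac{3\alpha_s}{2\pi}\Big)\int_0^{s_N}ds\,s\,e^{-s/t},\\
\lambda_N^2F_2(0)e^{-m_N^2/t}&=-\frac23m_Na\int_0^{s_N}ds\,e^{-s/t}\left[e_3\chi s\,g_N-3e_1-\tfrac32e_3\right].
\end{aligned}\tag{15}$$
Here $(e_1,e_3)=(e_u,e_d)$ for the proton and $(e_d,e_u)$ for the neutron.

The tree-level twist-2 term agrees with [4]. The twist-4 term has the charge factor $2e_1+e_3$ familiar from [8], and it vanishes for the neutron. We do not reproduce the nonzero twist-4 term quoted for the neutron in [4].

## 3. Nucleon-$\Delta$ transition

We now take the current of [4],
$$\eta'^\mu=\varepsilon^{abc}\left[(u^a\mathcal C\gamma^\mu u^b)d^c+2(u^a\mathcal C\gamma^\mu d^b)u^c\right].$$
By a Fierz transformation, its $u_Lu_R$ component is $2(O^\mu-\frac14\gamma^\mu\gamma^\nu O_\nu)$. The soft-$d$ contribution therefore follows from Section 2.

Only the isovector current induces the transition. The full result is thus the expression for charges $(e_1,e_2,e_3)=(e_u,e_u,e_d)$ minus that for $(e_u,e_d,e_u)$. Since $e_u-e_d=1$, this is the coefficient of $e_3$ minus that of $e_2$, up to an overall sign that we absorb in $\lambda_\Delta$.

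### Choice of invariants

Spin-1/2 states contribute only to terms containing $p^\mu$ or a leftmost $\gamma^\mu$ [7,10]. Modulo such terms, denoted by $\cong$, the chiral-odd correlator is
$$\Pi^\mu\cong\left[B\,q^\mu X\hat p-C\,X\gamma^\mu+B'q^\mu\hat pX+C'\hat pX\gamma^\mu\hat p\right]\gamma_5 .$$
The numerator of the $N\Delta$ double pole is
$$(\hat p+m_\Delta)\left[G_1(e^\mu\hat q-q^\mu\hat e)+G_2(e^\mu pq-q^\mu pe)\right]\gamma_5(\hat p+\hat q+m_N).$$
We use $e^\mu\hat q-q^\mu\hat e\cong-\frac12X\gamma^\mu$ and $e^\mu pq-q^\mu pe\cong-\frac14\{\hat p,X\gamma^\mu\}$. On shell, the coefficients are
$$B=-\tfrac12m_\Delta G_2,\qquad B'=G_1+\tfrac12m_\Delta G_2,\qquad C=\tfrac12m_\Delta m_N\left[G_1+\tfrac12(m_\Delta-m_N)G_2\right].\tag{16}$$

The Jones–Scadron form factors [15] at $Q^2=0$ satisfy
$$G_M+G_E=\tfrac43m_N\left[G_1+\tfrac12(m_\Delta-m_N)G_2\right],\qquad G_E=\tfrac13m_N(m_\Delta-m_N)\Big(\frac{G_1}{m_\Delta}+G_2\Big).\tag{17}$$
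Hence $C=\frac38m_\Delta(G_M+G_E)$ is proportional to the helicity-3/2 amplitude.

As shown below, only $B$ and $C$ receive twist-2 terms. We use these two, following the preference for leading light-cone components in [10,16]. The earlier value $-6.4\%$ is almost exactly what (17) gives for $G_2=0$, namely $-6.3\%$. A leading-twist sum rule for $G_2$ is therefore the essential ingredient.

### Twist 2 at one loop

Define
$$T_0=2x_\mu X\hat x-x^2X\gamma_\mu,\qquad T_1=x^2X\gamma_\mu,\qquad T_2=x^2n_\mu X\hat x .$$
The traces (8) give $Y_0\to T_0$ and

| vertex | $Y_1$ | $Y_2$ | $Y_3$ | $Y_4/\omega x$ |
|---|---|---|---|---|
| $\Delta$ | $(D-2)T_0$ | $T_0$ | $0$ | $T_2/z-T_1$ |
| $N$ | $(3D-2)T_0$ | $-T_0-T_1$ | $-2\bar uT_2$ | $T_2/z-T_1$ |

Under the $u$ integral, $1/z$ acts as $-\int_0^u$. Adding (3) and both vertices (6), the renormalized twist-2 term is $\chi\int du\,e^{uz}(x^2)^{-4}(g_0T_0+g_1T_1+g_2T_2)$, with
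$$\boxed{\begin{aligned}
g_0&=\varphi+a_s\left[2L(1-P)+\tfrac12-\tfrac32P_1+\tfrac12P_2-2Q\right]\varphi,\\
g_1&=a_s\left(P-\tfrac12\right)\varphi,\\
g_2&=a_s\int_0^udv\left[(P\varphi)(v)-\frac{\bar u}{2\bar v}\varphi(v)\right].
\end{aligned}}\tag{18}$$

Besides (9), there are two checks.

1. The subtracted pole is $2a_s(1-P)/\epsilon=(\gamma_\varphi-\gamma_N-\gamma_\Delta)/2\epsilon$. Here $\gamma_N=-3a_s$, $\gamma_\Delta=a_s$ and $\gamma_\varphi=2a_s(1-2P)$ are the known anomalous dimensions of the currents and of the light-ray operator.
2. For symmetric $\varphi$, conformal symmetry fixes the terms linear in $n$ from the local term $c_0T_0+c_1T_1$. They must equal $\frac z2[1+\frac14(\gamma_\Delta-\gamma_N)](c_0T_0+c_1T_1)+\frac14c_1T_2$. With $c_1=-a_s/2$, this requires an extra term $a_szT_0/2$ and $\int du\,g_2=-a_s/8$. Equation (18) gives both.

For a general power $(x^2)^{-j}$, the structure $T_1$ feeds only $C$ and $T_2$ feeds only $B$. The total derivative $\partial_\mu[e^{uz}X\hat x(x^2)^{1-j}]$ is proportional to $p_\mu$, so $(j-1)T_0\cong uT_2-(j-2)T_1$. The representation leading to (11) then gives the densities
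$$\Sigma_B=\sigma_j\,[ug_0+(j-1)g_2],\qquad\Sigma_C=\frac s2\,\sigma_j\Big[g_0-\frac{j-1}{j-2}g_1\Big].\tag{19}$$

At twist 2 we therefore need $b=ug_0+3g_2$ and $c=g_0-\frac32g_1$. For the asymptotic DA, (7) yields
$$\begin{aligned}
b&=u\varphi\Big\{1+a_s\Big[2\ln\frac{\mu^2}s+\frac{41}{12}+\frac{\pi^2}3+2\xi-\xi^2\Big]\Big\},\\
c&=\varphi\Big\{1+a_s\Big[2\ln\frac{\mu^2}s+\frac{59}{12}+\frac{\pi^2}3+2\xi-\xi^2\Big]\Big\}.
\end{aligned}\tag{20}$$
The structure $\mathcal R_{11}=q^\mu X\hat p\gamma_5$ in the basis of [4] has coefficient $B+B'$, which measures $G_1$. Thus $b$ also supplies the full one-loop twist-2 term for that structure.

### Twist 4

Line 2 contributes as in (14). For the soft line we use the Dirac equation at the nucleon end. The photon terms then cancel between the coefficients of $e_3$ and $e_2$, and these two lines leave $-\frac32h(\bar u)T_0$.

For line 1, Fierz rearrangement of the pair (line-1 matrix, soft matrix) gives
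$$(\hat x,X)\to T_0,\quad(X\hat x,1)\to T_0+T_1,\quad(X\hat x,\hat n\hat x)\to2T_2,\quad(x^2\hat n,X)\to2T_2-2zT_1 .$$
Since $(\Lambda_+-\Lambda_-)\hat x=x^2\hat n/z-\hat x$, its gluon term is
$$-\tfrac32\left[w_A(T_0+T_1)+(w_{\bar A}-w_A)T_2/z+w_E(2T_2/z-2T_1-T_0)\right].$$

Equation (19) at $j=3$ now gives $\Sigma_B=u\tau_B$ and $\Sigma_C=s\tau_C/2$, where
$$\begin{aligned}
\tau_B&=-\tfrac32\Big[h(\bar u)+w_A-w_E+\frac2u\int_0^udv\,(w_A-w_{\bar A}-2w_E)\Big],\\
\tau_C&=-\tfrac32\left[h(\bar u)-w_A+3w_E\right].
\end{aligned}\tag{21}$$
At $u=1/2$ these reduce to $\tau_B=-\frac{15}2\kappa-\frac5{16}\zeta_1+\frac54\zeta_2$ and $\tau_C=-(72\ln2-\frac{189}4)\zeta_2$.

### Sum rules

Put $s_*=\bar u_0m_\Delta^2+u_0m_N^2$ and, at $u=u_0$,
$$I_B=\int_0^{s_0}ds\,e^{-s/t}(\chi s\,b+u_0\tau_B),\qquad I_C=\int_0^{s_0}ds\,s\,e^{-s/t}(\chi s\,c+\tau_C).$$
In momentum space the tensor in (2) is proportional to $p_\nu p_\lambda-p^2g_{\nu\lambda}$, whose Ioffe contraction is $-3p^2$. Comparison with (15) fixes its normalization as $a/3$. Including the Fierz factor 2,
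$$\lambda_\Delta\lambda_Ne^{-s_*/t}G_2=-\frac{4aI_B}{3m_\Delta},\qquad\lambda_\Delta\lambda_Ne^{-s_*/t}(G_M+G_E)=\frac{8aI_C}{9m_\Delta}.\tag{22}$$
The residues and the condensate cancel in the ratio, and (17) gives
$$\boxed{\;\frac{-R_{EM}}{1-R_{EM}}=\frac{m_\Delta-m_N}{4m_\Delta}\left[1-m_N(m_\Delta+m_N)\frac{I_B}{I_C}\right].\;}\tag{23}$$

Equation (19) explains why $R_{EM}$ is small. Every term with the free-quark spin structure $T_0$ obeys $s\Sigma_B=2u_0\Sigma_C$, whatever its twist or DA. For a ground state at $s=s_*$ this means $I_B/I_C=u_0/s_*$. The bracket in (23) then vanishes at $u_0=m_\Delta/(m_\Delta+m_N)$. This is a sum-rule counterpart of the Becchi–Morpurgo selection rule [1]. To our accuracy, the density relation is broken only by gluon exchange and by the quark-gluon DAs.

### Numerical results

At $\mu=1$ GeV we take $\alpha_s=0.47$ and the photon parameters of [6]: the asymptotic DA, $\chi=3.15\pm0.3\ \mathrm{GeV}^{-2}$, $\kappa=0.2$, $\zeta_1=0.4$ and $\zeta_2=0.3$. We use $t=1.5\ \mathrm{GeV}^2$ and $s_0=2.6\ \mathrm{GeV}^2$, midway between the nucleon threshold 2.25 [4] and the $\Delta$ threshold 3.0 [10]. For $u_0$ we take both $1/2$ and the choice $m_\Delta^2/(m_\Delta^2+m_N^2)=0.63$ of [4].

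In GeV units, $\int_0^{s_0}ds\,s^ke^{-s/t}=1.235,\ 1.163,\ 1.698$ for $k=0,1,2$. The averages of $\ln s$ are $0.23$ for $k=1$ and $0.49$ for $k=2$. At $u_0=1/2$, the one-loop terms raise the twist-2 parts of $I_B$ and $I_C$ by 31% and 36%.

| | $u_0=1/2$ | $u_0=0.63$ |
|---|---|---|
| $\tau_B,\ \tau_C$ | $-1.25,\ -0.80$ | $-1.90,\ -0.41$ |
| $I_B,\ I_C$ (full) | $2.83,\ 10.00$ | $2.88,\ 9.97$ |
| $R_{EM}$, tree-level twist 2 | $-1.8\%$ | $-0.7\%$ |
| $R_{EM}$, with twist 4 | $-2.6\%$ | $-3.0\%$ |
| $R_{EM}$, with twist 4 and $O(\alpha_s)$ | $-2.6\%$ | $-2.5\%$ |

The corrections almost remove the dependence on $u_0$. The remaining uncertainties, in percentage points, are:

- $0.65$ from varying $\kappa$ by 50%;
- $0.3$ from varying $\zeta_{1,2}$ by 50%;
- $0.2$ from $\chi$;
- $0.55$ from moving $(t,s_0)$ between $(1,2.25)$ and $(2,3)\ \mathrm{GeV}^2$.

Adding them in quadrature,
$$R_{EM}=-(2.5\pm0.9)\%.\tag{24}$$

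This error does not cover the duality approximation. To test it, we insert a factor $s/s_*$ in $I_B$, which leaves the ground-state term unchanged. The result is $-1.5\%$ at $u_0=1/2$ and $-0.7\%$ at $u_0=0.63$. The close agreement of the central value (24) with experiment is therefore partly accidental. Both prescriptions are nevertheless much nearer to the data than $-6.4\%$.

Absolute normalizations are less certain. With $a=0.55\ \mathrm{GeV}^3$, (15) gives $\lambda_N=1.13\ \mathrm{GeV}^3$ and $\mu_n=-2.5$, about 30% too large in magnitude. We therefore normalize $G_M$ to the measured $\mu_n=-1.913$, in the spirit of the SU(6) relation between the two moments [17]. At $u_0=1/2$, (15) and (22) give
$$G_M+G_E=-2\mu_n\frac{\lambda_N}{\lambda_\Delta}\frac{e^{(s_*-m_N^2)/t}}{m_\Delta m_N}\frac{I_C}{I_n},\qquad I_n=\int_0^{s_N}ds\,e^{-s/t}\chi s\,g_N=7.67\ \mathrm{GeV}^2 .$$
With $\lambda_\Delta=2.0\pm0.2\ \mathrm{GeV}^3$ [10], which contains no radiative correction, we find
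$$G_M(0)=2.9^{+1.3}_{-0.9}.\tag{25}$$
The error comes mainly from the range of $(t,s_0)$. The value agrees with the measured $3.03\pm0.03$ quoted in [4], but it is not a gain in precision over the estimate given there.

## 4. Conclusions

We have obtained the one-loop twist-2 coefficient functions for the $N\gamma\Delta$ transition and for the nucleon magnetic moments, for any photon DA. In the transition they raise the leading term by about a third. An accuracy of 10% should therefore not be expected from tree-level chiral-odd sum rules.

The corrections largely cancel in the ratio (23), which needs no baryon residue. This sum rule gives $R_{EM}=-(2.5\pm0.9)\%$, with a duality uncertainty of about 1.4 percentage points towards zero. It removes the discrepancy of the previous light-cone determination with experiment.

We have not treated the chiral-even structures, the subleading invariants $B'$ and $C'$, or radiative corrections at twist 4. A better value of $\kappa$ would most directly improve $R_{EM}$. A more precise $G_M(0)$ needs the corrected $\Delta$ residue and better control of the continuum.
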